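\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Toric fiber bundles via transport along rational curves}
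\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a complex projective log smooth pair such that $-(K_X+D)$ is nef and
$T_X(-\log D)$ is trivial on the normalization of every rational curve. Druel and Lo Bianco
proved that $(X,D)$ is a toric fiber bundle over a manifold with numerically trivial canonical
class and without rational curves. We give a short proof of this theorem and of its log canonical
version. It needs no minimal model program, no canonical bundle formula and no induction on the
dimension.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Consider a complex projective manifold $X$ with a simple normal crossing divisor $D$. When
$T_X(-\log D)$ is trivial, its sections integrate to the action of a semiabelian group, and
$(X,D)$ is a bundle of toric pairs over an abelian variety. This is a theorem of Winkelmann
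\cite{Win}. Druel and Lo Bianco found that a bundle structure survives under a much weaker
hypothesis, which does not provide any global vector field. Following them, call a vector bundle
$\sE$ on $X$ \emph{R-flat} if $\nu^*\sE$ is trivial for all morphisms $\nu\colon\PP^1\to X$.
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{DLB}}]\label{thm:main}
Let $X$ be a complex projective manifold and $D$ a reduced simple normal crossing divisor such that
$T_X(-\log D)$ is R-flat and $-(K_X+D)$ is nef. Then $X$ has a smooth morphism $a\colon X\to T$
with connected fibers onto a projective manifold $T$, with the following properties.
\begin{enumerate}
\item We have $K_T\equiv 0$, and there is no rational curve in $T$.
\item The pair $(X,D)$ is analytically locally trivial over $T$.
\item Each fiber $F$ of $a$ is a toric variety, and $D_{|F}$ is its boundary divisor.
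\end{enumerate}
\end{thm}

We also prove the version for log canonical pairs, \cite[Theorem 6.1]{DLB}; see
Theorem \ref{thm:lc}.

The proof in \cite{DLB} runs a minimal model program and involves several inductions on the
dimension. For it, the authors establish a canonical bundle formula for generically isotrivial
fibrations and a descent theorem for vector bundles. They also use abundance for numerically
trivial log canonical divisors, theorems of Hacon--McKernan and Zhang on rational chain
connectedness, and the Zariski--Lipman conjecture for log canonical spaces. Ejiri and Yoshikawa
\cite[Theorem 1.6]{EY} later gave a different argument, by reduction to positive characteristic,
for the case where $X$ is rationally connected and $T_X(-\log D)$ is numerically flat. We know of
no other proof of the full statement.

Our proof of Theorem \ref{thm:main} uses none of these results. Beyond textbook material, it rests
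on the four classical statements on rational curves recalled in paragraph \ref{par:curves} and on
the projectivity of the space of genus zero stable maps. It goes as follows. A general fiber $F$ of
the maximal rationally connected fibration is toric, say of dimension $k$. A torus fixed point of
$F$ lies on a stratum $Z$ of $D$ of codimension $k$, and bend-and-break shows that $Z$ has no
rational curve and that $K_Z\equiv0$. Along $Z$, the bundle $T_X(-\log D)$ has $k$ canonical
sections $x_1\partial_1,\dots,x_k\partial_k$. We transport this $k$-frame along the rational curves
in the general fibers, and take the closure $\Sigma$ of the result in the bundle of $k$-frames.
Since stable maps have limits, $\Sigma$ is complete. Two frames over the same general point are
bases of the same lattice, and $\GL_k(\ZZ)$ acts freely on frames, so $\Sigma$ is an \'etale
Galois cover of $X$. Finally, a comparison of determinants shows that $\Sigma$ is a toric fiber
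bundle over $Z$, and $T$ is the quotient of $Z$ by the Galois group.

\begin{rem}
The new ingredient is the construction of $\Sigma$ from $Z$. Three devices are borrowed from the
proof of \cite[Theorem 6.1]{DLB}: looking inside the boundary for a variety without rational
curves by means of the residue sequence, obtaining local triviality from flows of logarithmic
vector fields, and treating singular pairs through a functorial resolution. As in \cite{DLB}, the
general fiber is identified by a theorem of Biswas and dos Santos \cite{BdS} and a case of
Winkelmann's theorem; we include short proofs of both. A related situation, in which a torus action
of dimension equal to the codimension of a minimal log canonical center is given in advance, is
studied by R\"osler \cite{Ros}.
\end{rem}

\subsection*{Structure of the paper}
Section 2 fixes notation and states the results that we quote. Section 3 deals with transport in
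R-flat bundles. Section 4 contains two lemmas, one on toric pairs and one on frames.
Theorems \ref{thm:main} and \ref{thm:lc} are proved in Section 5.

\section{Notation, conventions and known facts}

\subsection{Global conventions}
Varieties are irreducible and defined over $\CC$. We often use that a variety is not a countable
union of proper closed subsets. A \emph{log smooth pair} is a smooth variety with a reduced simple
normal crossing divisor. A \emph{toric pair} is a normal toric variety with its boundary divisor;
a point is allowed. The fiber of a vector bundle $\sE$ at a point $x$ is written $\sE_x$.

\subsection{Rational curves}\label{par:curves}
The first statement is the existence of the maximal rationally connected fibration, due to Campana
and to Koll\'ar, Miyaoka and Mori.

\begin{thm}[{\cite[Theorems IV.5.2 and IV.5.4]{Kol96}}]\label{thm:mrc}
Let $X$ be a projective manifold. There are a dense open set $X^\circ\subseteq X$ and a proper
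surjective morphism $f\colon X^\circ\to Y$ with rationally connected fibers such that every
rational curve in $X$ that meets a very general fiber of $f$ is contained in that fiber.
\end{thm}

\begin{fact}[{\cite[Theorem IV.3.9]{Kol96}, \cite[Corollary 4.18]{Deb}}]\label{fact:rc}
Let $F$ be a rationally connected projective manifold. Any two distinct points of $F$ lie on a
rational curve, $F$ is simply connected, and $H^i(F,\sO_F)=0$ for $i>0$.
\end{fact}

\begin{thm}[{\cite{MM}; see \cite[Theorem 3.6]{Deb}}]\label{thm:mm}
Let $Z$ be a projective manifold and $C\subseteq Z$ an irreducible curve with $K_Z\cdot C<0$. Then
every point of $C$ lies on a rational curve in $Z$.
\end{thm}

\begin{fact}[{\cite[Corollary 1.44]{Deb}}]\label{fact:extend}
A rational map from a projective manifold to a projective variety without rational curves is a
morphism.
\end{fact}

\subsection{Strata}\label{par:strata}
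Let $(X,D)$ be a log smooth pair. A \emph{stratum} of codimension $k$ is a connected component $Z$
of the intersection of $k$ distinct components $D_1,\dots,D_k$ of $D$. For $k=0$ this means $Z=X$.
Let $D_Z$ be the divisor cut out on $Z$ by the other components of $D$. Take local coordinates
adapted to $D$ with $D_i=\{x_i=0\}$. The restriction of $x_i\partial_i$ to $Z$ is a section $\xi_i$
of $T_X(-\log D)_{|Z}$. It does not depend on the coordinates, because as a linear form on
logarithmic $1$-forms it is the residue along $D_i$. These sections give an exact sequence of vector
bundles
\begin{equation}\label{eq:residue}
0\longrightarrow\sO_Z^{\oplus k}\xrightarrow{(\xi_1,\dots,\xi_k)}T_X(-\log D)_{|Z}
\longrightarrow T_Z(-\log D_Z)\longrightarrow0 .
\end{equation}
In particular, $K_Z+D_Z\sim(K_X+D)_{|Z}$.

\begin{lemma}\label{lemma:stratum}
If $T_X(-\log D)$ is R-flat and $D_Z=0$, then there is no rational curve in $Z$.
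\end{lemma}

\begin{proof}
Let $\nu\colon\PP^1\to Z$ be a morphism. By \eqref{eq:residue}, $\nu^*T_Z$ is the cokernel of a map
of trivial bundles on $\PP^1$, hence is trivial. So $d\nu\colon\sO_{\PP^1}(2)\to\nu^*T_Z$ vanishes,
and $\nu$ is constant.
\end{proof}

\subsection{Toric pairs}\label{par:toric}
Let $(F,D)$ be a smooth projective toric pair of dimension $k$. The Lie algebra of the torus is
$H^0(F,T_F(-\log D))$, and it contains the lattice $N_F$ of one-parameter subgroups. The fixed
points of the torus are the points lying on $k$ components of $D$, and they correspond bijectively
to the maximal cones of the fan. Let $x_1,\dots,x_k$ be the toric coordinates at a fixed point $z$.
The global logarithmic vector fields with values $\xi_1(z),\dots,\xi_k(z)$ at $z$ are
$x_1\partial_1,\dots,x_k\partial_k$, and these are the primitive generators of the cone of $z$.
Thus \emph{they form a basis of $N_F$, and this basis determines $z$}.

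\subsection{Resolution of singularities}
This paragraph is needed only for Theorem \ref{thm:lc}. For a reduced divisor $D$ on a normal
variety $X$, the sheaves $T_X(-\log D)$ and $\Omega_X^{[1]}(\log D)$ are the reflexive extensions
of the usual ones from the log smooth locus. Each is the dual of the other.

\begin{thm}[{\cite[Theorems 3.35 and 3.36]{Kol07}, \cite[Corollary 4.7]{GKK}}]\label{thm:res}
Let $X$ be a normal projective variety and $D$ a reduced effective divisor. There is a log
resolution $\beta\colon X'\to X$, composed of blow-ups with centers over
$X_{\mathrm{sing}}\cup D$, such that every local section of $T_X(-\log D)$ lifts to a section of
$T_{X'}(-\log D')$. Here $D'$ is the sum of the strict transform of $D$ and of all exceptional
prime divisors.
\end{thm}

Each blow-up has a relatively ample Cartier divisor supported over its center. A suitable
combination of their pull-backs is a $\beta$-ample divisor supported on $D'$.

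\section{Transport along rational curves}

Let $\sE$ be an R-flat vector bundle on a projective manifold $X$. Write $\Iso(\sE)$ for the variety
of triples $(x,y,\tau)$, where $x,y\in X$ and $\tau\colon\sE_x\to\sE_y$ is a linear isomorphism. It
is affine over $X\times X$.

\begin{defn}
The \emph{transport} along a morphism $\nu\colon\PP^1\to X$ is the point of $\Iso(\sE)$ given by
the evaluation isomorphisms
$\sE_{\nu(0)}\cong H^0(\PP^1,\nu^*\sE)\cong\sE_{\nu(\infty)}$.
\end{defn}

\begin{lemma}\label{lemma:transport}
The set of all transports is contained in a countable union of complete subvarieties of
$\Iso(\sE)$.
\end{lemma}

\begin{proof}
The transports along constant maps form a copy of $X$. A nonconstant $\nu$, with the marked points
$0$ and $\infty$, is a stable map of some class $\alpha\in H_2(X,\ZZ)$. Two-pointed stable maps of
genus zero and class $\alpha$ have a projective coarse moduli space $\overline M_{0,2}(X,\alpha)$
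by \cite[Theorem 1]{FP}.

Consider a family of such maps, given by $p\colon\mathcal C\to S$, sections $\sigma_1,\sigma_2$ and
$\mu\colon\mathcal C\to X$. Each fiber of $p$ is a nodal tree of smooth rational curves. The bundle
$\mu^*\sE$ is trivial on the components of the tree, hence on the tree, where it has no $H^1$. By
cohomology and base change, $p_*\mu^*\sE$ is locally free, its formation commutes with base change,
and $p^*p_*\mu^*\sE\cong\mu^*\sE$. We obtain isomorphisms
$\sigma_1^*\mu^*\sE\cong p_*\mu^*\sE\cong\sigma_2^*\mu^*\sE$, that is, a morphism $S\to\Iso(\sE)$,
functorially in $S$. The universal property of the coarse moduli space gives a morphism
$\overline M_{0,2}(X,\alpha)\to\Iso(\sE)$. Its image is complete and contains the transports along
all maps of class $\alpha$.
\end{proof}

The next result is due to Biswas and dos Santos, as is the idea of studying such bundles on complete
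families of rational curves. The argument below is of a known kind; compare \cite{BdS2} and
\cite[Lemma 4.12]{JL}.

\begin{prop}[{\cite[Theorem 1.1]{BdS}}]\label{prop:trivial}
An R-flat vector bundle $\sE$ on a rationally connected projective manifold $F$ is trivial.
\end{prop}

\begin{proof}
Fix $x\in F$. For every $y\in F$ there is a transport from $\sE_x$ to $\sE_y$. By
Lemma \ref{lemma:transport}, some complete subvariety $P\subseteq\Iso(\sE)$ has image
$\{x\}\times F$. The map $P\to F$ is proper and affine, hence finite, and the pull-back of $\sE$ to
$P$ is tautologically trivial. Let $p\colon F'\to F$ be the normalization of $F$ in a Galois closure
of $\CC(P)/\CC(F)$, with group $\Gamma$. Then $p^*\sE$ is trivial, and $\Gamma$ acts on
$V:=H^0(F',p^*\sE)$. Let $K$ be the kernel of this action.

An element of $V$ is determined by its value at any one point, so $K$ contains the stabilizer of
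every point of $F'$. Hence $\Gamma/K$ acts freely on $F'/K$, with quotient $F$. As $F$ is simply
connected, $K=\Gamma$. Thus all sections in $V$ descend to $F$, where they trivialize $\sE$.
\end{proof}

\section{Preparation for the proof of the main theorem}

The first lemma is the rationally connected case of \cite[Corollary 1]{Win}. We prove it by looking
at the isotropy representation along a closed orbit, as in the theory of log homogeneous varieties
\cite{Bri}.

\begin{lemma}\label{lemma:toric}
Let $(F,D)$ be a log smooth pair with $F$ projective and rationally connected. If $T_F(-\log D)$ is
trivial, then $(F,D)$ is a toric pair.
\end{lemma}

\begin{proof}
The group $H:=\Aut^0(F,D)$ is linear, because $H^1(F,\sO_F)=0$ forces it to fix the class of a very
ample line bundle. Its Lie algebra is $\mathfrak h=H^0(F,T_F(-\log D))$. Let $Z$ be a stratum of
minimal dimension, so that $D_Z=0$. By \eqref{eq:residue}, $\mathfrak h$ generates $T_Z$. So $Z$ is
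an $H$-orbit, and is therefore unirational. By Lemma \ref{lemma:stratum}, $Z$ is a point $z$.

Set $k:=\dim F$. The action of $H$ on the normal lines at $z$ of the $k$ components of $D$ through
$z$ defines a homomorphism $H\to(\CC^*)^k$. Its differential sends $\sum a_ix_i\partial_i$ to
$(a_1(z),\dots,a_k(z))$, and this map is bijective since $T_F(-\log D)$ is trivial. Hence $H$ is
isogenous to a torus, and so is a torus. As $\mathfrak h$ generates the tangent bundle of
$F\setminus D$, this open set is an orbit. Its stabilizer is trivial because $H$ is commutative and
acts faithfully.
\end{proof}

The second lemma produces the \'etale cover. A \emph{$k$-frame} of a vector bundle $\sE$ is a
$k$-tuple of linearly independent vectors in one fiber of $\sE$. The $k$-frames form an open subset
$\Fr_k(\sE)$ of the total space of $\sE^{\oplus k}$, on which $\GL_k(\CC)$ acts freely from the
right.

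\begin{lemma}\label{lemma:frames}
Let $\sE$ be a vector bundle on a projective manifold $X$, and let $\Sigma\subseteq\Fr_k(\sE)$ be a
complete subvariety mapping onto $X$. Suppose that for general $x\in X$, all frames in $\Sigma$ over
$x$ generate the same additive subgroup of $\sE_x$. Then the projection $\pi\colon\Sigma\to X$ is a
finite \'etale Galois cover.
\end{lemma}

\begin{proof}
Being complete, $\Sigma$ is closed in the total space of $\sE^{\oplus k}$. So $\pi$ is proper and
affine, hence finite. The group
\[
G:=\{g\in\GL_k(\ZZ)\mid\Sigma g=\Sigma\}
\]
acts freely on each fiber of $\pi$, and in particular is finite. For each of the countably many
$g\in\GL_k(\ZZ)\setminus G$, the set $\Sigma\cap\Sigma g$ is a proper closed subset of $\Sigma$, and
so does not dominate $X$. By hypothesis, any two points in a general fiber of $\pi$ differ by an
element of $\GL_k(\ZZ)$. It follows that $G$ acts transitively on a very general fiber. Thus
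$\Sigma/G\to X$ is finite and birational, hence an isomorphism because $X$ is normal. The quotient
map by a free action of a finite group is \'etale.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\sE:=T_X(-\log D)$.

\medskip
\noindent\textit{Step 1. The general fibers are toric.}
Let $f\colon X^\circ\to Y$ be as in Theorem \ref{thm:mrc}, and set $k:=\dim X-\dim Y$. Shrink $Y$ so
that it is smooth and so that $S\cap X^\circ$ is empty or smooth over $Y$ for every stratum $S$,
including $S=X$. Then $df\colon\sE_{|X^\circ}\to f^*T_Y$ is surjective; let $\sF$ be its kernel. For
every fiber $F$ of $f$, the pair $(F,D_{|F})$ is log smooth and $\sF_{|F}=T_F(-\log D_{|F})$.

By Proposition \ref{prop:trivial}, $\sE_{|F}$ is trivial. So $\sF_{|F}$ is the kernel of a map of
trivial bundles on $F$, and is therefore a trivial subbundle of $\sE_{|F}$. By
Lemma \ref{lemma:toric}, $(F,D_{|F})$ is a toric pair.

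\medskip
\noindent\textit{Step 2. A stratum without rational curves.}
Choose a torus fixed point in some fiber of $f$. It lies on $k$ components $D_1,\dots,D_k$ of $D$,
hence on a stratum $Z$ of codimension $k$. Set $Z^\circ:=Z\cap X^\circ$. The map $Z^\circ\to Y$ is
proper and smooth of relative dimension zero, that is, finite \'etale. Every point of $Z^\circ$ is a
torus fixed point of its fiber.

Let $z\in Z^\circ\setminus D_Z$ be very general. A rational curve in $Z$ through $z$ would lie in the
finite set $Z\cap f^{-1}(f(z))$ by Theorem \ref{thm:mrc}, so there is none. If $D_Z\ne0$, an
irreducible curve $C\subseteq Z$ joining $z$ to a point of $D_Z$ satisfies
\[
K_Z\cdot C=(K_X+D)\cdot C-D_Z\cdot C<0,
\]
contrary to Theorem \ref{thm:mm}. Hence $D_Z=0$, and $Z$ contains no rational curve at all by
Lemma \ref{lemma:stratum}. By Theorem \ref{thm:mm} again, $K_Z$ is nef. Since
$-K_Z\sim-(K_X+D)_{|Z}$ is nef too, $K_Z\equiv0$.

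\medskip
\noindent\textit{Step 3. The \'etale cover.}
Set $W:=Z^\circ\times_YX^\circ$. It is finite \'etale over $X^\circ$. It is irreducible, being smooth
with connected fibers over $Z^\circ$. For $(z,x)\in W$, let $F$ be the fiber containing $z$ and $x$,
and consider
\[
\tau_{z,x}\colon\sE_z\cong H^0(F,\sE_{|F})\cong\sE_x .
\]
This defines a morphism $W\to\Iso(\sE)$, because $f^*f_*(\sE_{|X^\circ})\cong\sE_{|X^\circ}$ by
cohomology and base change. Each $\tau_{z,x}$ is the transport along a map $\PP^1\to F$ joining $z$
to $x$. By Lemma \ref{lemma:transport} and the irreducibility of $W$, the closure $P$ of the image
of $W$ in $\Iso(\sE)$ is complete. It lies over $Z\times X$, so the sections $\xi_i$ of
paragraph \ref{par:strata} define a morphism
\[
P\longrightarrow\Fr_k(\sE),\qquad
(z,x,\tau)\longmapsto\big(\tau(\xi_1(z)),\dots,\tau(\xi_k(z))\big).
\]
Its image $\Sigma$ is a complete variety. Let $\pi\colon\Sigma\to X$ be the projection and
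$j\colon W\to\Sigma$ the induced dominant morphism. Since $W$ is finite over $X^\circ$, we have
$j(W)=\pi^{-1}(X^\circ)$.

By paragraph \ref{par:toric}, the frame $j(z,x)$ is the value at $x$ of a basis of the lattice
$N_F\subseteq H^0(F,\sE_{|F})$, and this basis determines $z$. The first property allows us to apply
Lemma \ref{lemma:frames}: the map $\pi$ is a finite \'etale Galois cover, say with group $G$. In
particular, $\Sigma$ is a projective manifold. The second property shows that $j$ is injective, so
$j$ identifies $W$ with $\pi^{-1}(X^\circ)$.

\medskip
\noindent\textit{Step 4. The cover is a toric fiber bundle over $Z$.}
Set $\Delta:=\pi^*D$, so that $T_\Sigma(-\log\Delta)=\pi^*\sE$. By Step 2 and
Fact \ref{fact:extend}, the projection $W\to Z^\circ$ extends to a morphism $r\colon\Sigma\to Z$.
Since $W$ is proper over $Z^\circ$, we have $r^{-1}(Z^\circ)=W$. Thus the fibers of
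$(\Sigma,\Delta)$ over $Z^\circ$ are the toric pairs of Step 1.

Each point of $\Sigma$ is a $k$-frame of $\sE$, so there is a tautological subbundle
$\sO_\Sigma^{\oplus k}\subseteq\pi^*\sE$. Over $W$ it equals $\pi^*\sF$, and there the map
$dr\colon\pi^*\sE\to r^*T_Z$ is surjective with kernel $\pi^*\sF$. Hence $dr$ induces a map
\[
\pi^*\sE/\sO_\Sigma^{\oplus k}\longrightarrow r^*T_Z
\]
of vector bundles on $\Sigma$, which is an isomorphism over $W$. Its determinant vanishes along an
effective divisor $R\sim\pi^*(K_X+D)-r^*K_Z$. Since $-R$ is nef, $R=0$. We obtain an exact sequence
\begin{equation}\label{eq:relative}
0\longrightarrow\sO_\Sigma^{\oplus k}\longrightarrow T_\Sigma(-\log\Delta)
\xrightarrow{\ dr\ }r^*T_Z\longrightarrow0 .
\end{equation}

In particular, $r$ is smooth. Its fibers are all diffeomorphic, hence connected and simply
connected, and so $R^1r_*\sO_\Sigma=0$. Let $U\subseteq Z$ be a polydisc with coordinates
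$t_1,\dots,t_q$, centered at an arbitrary point $z$. By \eqref{eq:relative}, the fields
$\partial/\partial t_i$ lift to holomorphic vector fields $v_i$ on $r^{-1}(U)$ tangent to $\Delta$.
As $r$ is proper, after shrinking $U$ the map
\[
(t,s)\longmapsto\exp(t_1v_1)\circ\dots\circ\exp(t_qv_q)(s)
\]
is an isomorphism $U\times r^{-1}(z)\to r^{-1}(U)$ over $U$ that respects $\Delta$. Thus
$(\Sigma,\Delta)$ is locally trivial over $Z$. Since $Z$ is connected, all its fibers are toric
pairs.

\medskip
\noindent\textit{Step 5. Passing to the quotient.}
The fibers of $r$ are rationally connected and $Z$ has no rational curve. So $G$ permutes these
fibers, and acts on $Z$ in such a way that $r$ is equivariant. The stabilizer of a point $z\in Z$
acts freely on $F=r^{-1}(z)$, so its order divides $\chi(F,\sO_F)=1$. Hence $G$ acts freely on $Z$.

Set $T:=Z/G$, and let $a\colon X=\Sigma/G\to T$ be the morphism induced by $r$. The map $Z\to T$ is
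finite \'etale. Therefore $T$ is a projective manifold with $K_T\equiv0$, and it has no rational
curve, since such a curve would lift to $Z$. The pull-back of $(X,D)\to T$ along $Z\to T$ is
$(\Sigma,\Delta)\to Z$, so the remaining assertions follow from Step 4.
\end{proof}

\begin{rem}
By \eqref{eq:relative}, $\pi^*(K_X+D)\sim r^*K_Z$. A numerically trivial canonical divisor on a
projective manifold is torsion by the Beauville--Bogomolov theorem. So $K_X+D$ is torsion, as is
also stated in \cite{DLB}.
\end{rem}

We now deduce the version for singular pairs.

\begin{thm}[{compare \cite[Theorem 6.1]{DLB}}]\label{thm:lc}
Let $(X,D)$ be a log canonical pair with $X$ normal and projective and $D$ reduced and effective.
Assume that $-(K_X+D)$ is nef and that $\Omega_X^{[1]}(\log D)$ is an R-flat vector bundle. Then
$X$ has a morphism $a\colon X\to T$ with connected fibers onto a projective manifold $T$ for which
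properties \textup{(1)--(3)} of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
\textit{Step 1. Resolving the pair.}
Let $\beta\colon X'\to X$ and $D'$ be as in Theorem \ref{thm:res}. We argue as in
\cite[Lemma 2.10]{DLB}. Lifting vector fields gives a generically bijective map of vector bundles
\[
\beta^*T_X(-\log D)\longrightarrow T_{X'}(-\log D').
\]
The zero divisor of its determinant is $\beta^*(K_X+D)-(K_{X'}+D')$, which has no positive
coefficient because $(X,D)$ is log canonical. So the map is an isomorphism, and
Theorem \ref{thm:main} applies to $(X',D')$. Let $a'\colon X'\to T$ be the resulting fibration. We
keep the notation $\pi\colon\Sigma\to X'$, $r\colon\Sigma\to Z$, $\Delta$ and $k$ from its proof,
and set $b:=\beta\circ\pi$.

\medskip
\noindent\textit{Step 2. The morphism $a'$ factors through $\beta$.}
Since $\beta_*\sO_{X'}=\sO_X$, it suffices by the rigidity lemma to show that $r$ contracts every
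irreducible curve $C\subseteq\Sigma$ contracted by $b$. Suppose that $C$ is a counterexample.

We first move $C$ into a stratum of codimension $k$. Let $H$ be the identity component of the group
of automorphisms of $(\Sigma,\Delta)$ over $Z$. By \eqref{eq:relative}, its Lie algebra is
$H^0(\Sigma,\sO_\Sigma^{\oplus k})$, which restricts isomorphically to the Lie algebra of the torus
of any fiber of $r$. So $H$ is a torus and maps onto the torus of each fiber. Apply Borel's fixed
point theorem to the closure of the $H$-orbit of $C$ in the Chow variety. It gives an $H$-invariant
effective cycle algebraically equivalent to $C$. Intersecting with pull-backs of ample divisors from
$X$ and $Z$, we see that $b$ contracts all components of this cycle and $r$ does not. We may
therefore assume that $C$ is $H$-invariant. Then $C$ meets the fibers of $r$ in finite invariant
sets, so it consists of fixed points. Hence $C$ lies in a stratum $S$ of codimension $k$. We have
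$\Delta_S=0$, since by local triviality no point lies on more than $k$ components of $\Delta$.

Let $\nu\colon\widetilde C\to S$ be the normalization of $C$. The bundle
$\nu^*T_\Sigma(-\log\Delta)=\nu^*b^*T_X(-\log D)$ is trivial, so the sequence \eqref{eq:residue} for
$S$ splits on $\widetilde C$. Hence $d\nu\colon T_{\widetilde C}\to\nu^*T_S$ lifts to
$\nu^*T_\Sigma(-\log\Delta)$. Dually, the map $\nu^*\Omega^1_\Sigma\to\Omega^1_{\widetilde C}$
factors through $\nu^*\Omega^1_\Sigma(\log\Delta)$.

Now let $A$ be a divisor supported on $\Delta$, with local equations $u_i$. Its class in
$H^1(\Sigma,\Omega^1_\Sigma)$ is given by the cocycle $du_i/u_i-du_j/u_j$, which is a coboundary in
$\Omega^1_\Sigma(\log\Delta)$. So its image in $H^1(\widetilde C,\Omega^1_{\widetilde C})$ vanishes,
that is, $A\cdot C=0$. This is impossible when $A$ is the pull-back of a $\beta$-ample divisor
supported on $D'$. Thus $a'=a\circ\beta$ for a morphism $a\colon X\to T$.

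\medskip
\noindent\textit{Step 3. Local triviality.}
Let $\sL$ be an ample line bundle on $X$, and let $U\subseteq T$ be a polydisc over which $(X',D')$
is the product of $U$ with a toric pair $(F',D_{F'})$. Since $H^1(U\times F',\sO)=0$, holomorphic
line bundles on $U\times F'$ are determined by their first Chern class. So over $U$, the bundle
$\beta^*\sL$ is the pull-back of a line bundle $\sM$ on $F'$. This bundle is semiample, and defines a
toric morphism $\mu$ from $F'$ onto the toric variety
$F:=\Proj\bigoplus_mH^0(F',\sM^{\otimes m})$. Over $U$ we have isomorphisms of graded algebras
\[
\bigoplus_{m\ge0}a_*\sL^{\otimes m}\cong\bigoplus_{m\ge0}a'_*\beta^*\sL^{\otimes m}
\cong\bigoplus_{m\ge0}H^0(F',\sM^{\otimes m})\otimes\sO_U .
\]
They identify $a^{-1}(U)$ with $U\times F$ and $\beta$ with $\mathrm{id}_U\times\mu$. In particular
$\mu$ is birational, so $\mu_*D_{F'}$ is the boundary divisor of $F$. Finally, $D=\beta_*D'$
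corresponds to $U\times\mu_*D_{F'}$.
\end{proof}

\begin{rem}
In \cite[Theorem 6.1]{DLB}, the variety $X$ is also assumed to be of klt type. The fibers of $\beta$
are then rationally chain connected by \cite{HM}, which gives Step 2 at once; the argument above
avoids that theorem. That the assumption can be dropped is to be expected from a result of Bergner
\cite{Ber}, according to which a log canonical pair with locally free logarithmic tangent sheaf is
toroidal.
\end{rem}

\end{document}
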